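# The Delaunay Triangulation of a Hyperbolic Surface and its Application to Dirichlet Domains

Claude

*Autonomous unpublished manuscript*

## Abstract

Algorithms on closed hyperbolic surfaces usually start from a *Delaunay triangulation* or a *Dirichlet domain*. The best known bounds for obtaining these from an arbitrary triangulation or fundamental polygon are polynomials of degree $6g-4$ in the length of the input, where $g$ is the genus.

In this paper, we remove the genus from the exponent. Consider a geodesic triangulation with $m$ edges of length at most $\ell$, and a set $P$ of its vertices such that the whole surface lies within distance $\Delta$ of $P$. We compute the Voronoi diagram and a Delaunay triangulation of $P$ in $O(m\log\ell+m\Delta\log(m\Delta))$ steps. A step is an algebraic operation or a rounding along a closed geodesic. A rounding can be replaced by $O(\log(2+\ell/s))$ algebraic operations, where $s$ is the systole.

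As an application, a fundamental polygon of perimeter $L$ can be converted to a Dirichlet domain with any given center in $O(g(D+\log L)^2)$ algebraic operations, where $D\le L$ is the diameter of the surface. The previous bound was $O((g^2L)^{6g-4})$.

## 1 Introduction

A closed hyperbolic surface is typically given as a set of triangles, or as one polygon, with instructions for gluing the sides. Such a description can be arbitrarily poor. Its edges may wind around the surface many times, so that nearby points appear to be far apart. The usual remedy is to convert it to a Delaunay triangulation or a Dirichlet domain. To our knowledge, no conversion was known to run in time polynomial in both the genus and the length of the input.

We obtain such a conversion from an idea of van Toll, Cook, van Kreveld, and Geraerts [15]. To compute the medial axis of a surface that overlaps itself, they cut it into planar layers. The cuts, called *connections*, are first treated as obstacles and then *opened* one at a time. The diagram always has linear size, so an averaging argument supplies a connection that is cheap to open.

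We treat every input edge as a connection. The new difficulty is that a connection can be its own Voronoi neighbor, in which case opening it is not a local operation. We show that this is harmless for all but $2g-2$ connections. Thus, we can repeatedly cut all connections in half and open half of the pieces, each in constant time. After $\log\ell$ rounds, only short connections remain. A wavefront then finishes the computation.

### 1.1 Contributions

The *contributions* of this paper are as follows:

- We show that all but $2g-2$ connections can be opened locally, however often they wind around the surface (Sections 5.2 and 5.3).
- We replace an arbitrary triangulation by one with short sides in $O(m\log\ell)$ steps (Section 5.4).
- We compute Voronoi diagrams and Delaunay triangulations in $O(m\log\ell+m\Delta\log(m\Delta))$ steps, without any general-position assumption (Section 6).
- We compute a Dirichlet domain from any fundamental polygon in time polynomial in the genus and the perimeter (Section 7).

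## 2 Related Work on Hyperbolic Surfaces and Medial Axes

This section reviews the bounds that we improve and the techniques that we borrow.

### 2.1 Delaunay Triangulations and Dirichlet Domains

Voight [16] gave an algorithm for Dirichlet domains of Fuchsian groups. Despré, Schlenker, and Teillaud [6] proved that Delaunay flips terminate on a closed hyperbolic surface. For $n$ vertices, their bound is $O(\Lambda^{6g-4}n^2)$ flips. Here, $\Lambda$ is the diameter of a fundamental domain made of input triangles, and the constant depends on the surface. Building on this, Despré, Kolbe, Parlier, and Teillaud [5] convert a fundamental polygon of perimeter $L$ to a Dirichlet domain in $O((g^2L)^{6g-4})$ time. Their center cannot be prescribed.

Recent algorithms assume that this conversion has been done. Delecroix et al. [3] compute $\varepsilon$-nets from a Dirichlet domain and a Delaunay triangulation. Given a Dirichlet domain, Despré, Gezalyan, and Pouget [4] compute a distance in $O(g^2)$ time and move the center in $O(g^2\log g)$ time.

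### 2.2 Multi-Layered Environments and Flat Surfaces

From van Toll et al. [15], we take closed connections, influence zones, neighbor sets, the averaging argument, and the subdivision of the free space into corridor cells.

For piecewise flat surfaces with $n$ triangles and aspect ratio $r$, Dubois [7] computes the Delaunay triangulation in $O(n^3\log^2 n\log^4 r)$ time. He alternates between halving edges and deleting vertices of low degree in the manner of Kirkpatrick [10], and he treats annuli separately, as do Erickson and Nayyeri [8] and Löffler et al. [11]. Our rounds follow this pattern, but we delete segments from a Voronoi diagram, so no length ever increases. Our wavefront is a discretized form of the continuous Dijkstra method [13].

## 3 Preliminaries: Hyperbolic Surfaces

This section fixes our notation and collects the classical facts that we need.

### 3.1 Input and Output

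Let $S=\mathbb H^2/\Gamma$ be a closed orientable hyperbolic surface of genus $g\ge2$. For $X\subseteq S$, let $\tilde X$ be its preimage in $\mathbb H^2$.

The input is a triangulation of $S$ with geodesic edges, given by its combinatorial map and the hyperbolic cosines of its edge lengths. Loops and multiple edges are allowed. It has a set $V$ of $n$ vertices and $m=3n+6g-6$ edges. We are also given a non-empty set $P\subseteq V$. We use three parameters:

- $\ell\ge2$ is an upper bound on the edge lengths.
- $\Delta\ge1$ is an upper bound on the distance from any point of $S$ to $P$. If $P=V$, we can take $\Delta=\ell$.
- $s$ is the *systole*, the length of a shortest closed geodesic.

The algorithm does not need to know $\Delta$ or $s$.

For $p\in\tilde P$, the *Voronoi cell* $\mathrm{Vor}(p)$ is the closed convex polygon of all points that have $p$ as a nearest point of $\tilde P$. We compute one such polygon for each point of $P$, with the side pairings. Triangulating the dual subdivision gives a Delaunay triangulation. If $|P|=1$, the polygon is a *Dirichlet domain*.

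Every object on $S$ has a reference lift, and any other lift is stored as an element of $\Gamma$. We obtain the initial lifts in $O(m)$ time by laying out the triangles along a spanning tree of the dual graph.

### 3.2 Closed Geodesics

Every $\gamma\in\Gamma\setminus\{1\}$ is a translation by some length $\lambda\ge s$ along an axis. The elements that commute with $\gamma$ form a cyclic group, and $\gamma$ is *primitive* if it generates this group. We use the following known results.

- **(F1)** A non-contractible simple closed curve represents a primitive element [9, Proposition 1.4].
- **(F2)** Two elements of $\Gamma$ that both move a point $x$ by at most $1$ commute [1, Theorem 8.3.1].
- **(F3)** A shortest closed geodesic has an embedded collar of width $\operatorname{arcsinh}(1/\sinh(s/2))$ on each side [2, Theorem 4.1.1]. Hence $\log(1/s)\le O(1+\operatorname{diam}S)$.

Given $\gamma$, let $u(x)$ be the position of the projection of $x$ onto the axis, and let $r(x)$ be the signed distance from $x$ to the axis. Then $\gamma$ adds $\lambda$ to $u$ and preserves $r$, and
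$$\cosh d(x,y)=\cosh r(x)\cosh r(y)\cosh\big(u(x)-u(y)\big)-\sinh r(x)\sinh r(y).\tag{1}$$
Along a geodesic, $u$ is monotone. Along any geodesic other than the axis, $r$ is strictly monotone on each of at most two parts.

**Lemma 3.1.** *Let $X\subset\mathbb H^2$ be closed and invariant under $\gamma$. If $y$ is a nearest point of $X$ to $x$, then $|u(x)-u(y)|\le\lambda/2$.*

*Proof.* Otherwise, (1) shows that $\gamma y$ or $\gamma^{-1}y$ is closer to $x$. ∎

### 3.3 Model of Computation

We use a real RAM whose *algebraic operations* are arithmetic, comparisons, and real roots of polynomials of constant degree. In the hyperboloid model, each of our constructions on $O(1)$ points and segments takes $O(1)$ such operations.

A *rounding* takes $\gamma$, $x$, and $y$, and returns a power $\gamma^j$ with $|u(\gamma^jy)-u(x)|\le\lambda/2$. By (1), $\gamma^jy$ is a nearest point of the orbit $\langle\gamma\rangle y$ to $x$. A *step* is an algebraic operation or a rounding.

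A rounding takes constant time if exp, log, and floor are available. Otherwise, repeated squaring and binary search take $O(\log(2+|j|))$ algebraic operations. We only round when $d(x,y)=O(\ell)$, so this is $O(\log(2+\ell/s))$.

### 3.4 Cutting a Triangle

Fix the constant $\varepsilon=\ln 1.01$.

**Lemma 3.2.** *A triangle with sides of length at most $b$ can be cut into $O(1+b)$ triangles of diameter at most $\varepsilon$, in $O(1+b)$ steps.*

*Proof.* The inscribed circle of a hyperbolic triangle has radius less than $1$. Its touching points cut the triangle into a central triangle and three isosceles triangles, whose bases are shorter than $2$. Cut each isosceles triangle by the chords that join its legs at distances $\varepsilon,2\varepsilon,\dots$ from the apex. These chords are shorter than the base, so we obtain $O(1+b)$ convex pieces of bounded perimeter.

Triangulate the pieces, and subdivide each triangle into four at its midpoints a constant number of times. In negative curvature, each subdivision at least halves the longest side. ∎

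## 4 Definitions of Connections and their Diagram

In this section, we define the structure that the first part of our algorithm maintains.

### 4.1 Connections

**Definition 1 (Connection).** A set of *closed connections* is a set of $k$ subsegments of input edges with disjoint interiors. The *obstacle set* $W$ is their union together with $V$. The *sites* are the lifted vertices and the lifted connections.

An endpoint of a connection is either a vertex, a *joint* shared with the next connection on the same edge, or a *free end*. To *open* a connection, we remove it from the set. Vertices always remain obstacles, and a joint of the opened connection becomes a free end of the other connection.

### 4.2 Diagram

**Definition 2 (Diagram).** The *features* are the vertices, the free ends, and the two sides of the interior of each connection. The *face* of a lifted feature is the interior of the set of points whose nearest point in $\tilde W$ is unique and is reached at that feature. The *diagram* is the map on $S$ formed by the boundaries of the faces.

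A non-empty face is connected, because it is swept by an interval of shortest segments that leave its feature. An edge of the diagram is one of the following:

- a connection;
- a segment that leaves an endpoint of a connection at a right angle;
- an arc of the medial axis between two fixed lifted features.

In the Klein model, each edge lies on a line or a conic. We suppress nodes of degree two, so all nodes have degree at least three. We store the diagram as a doubly-connected edge list in which each edge records lifts of its two features.

### 4.3 Complexity of the Diagram

**Lemma 4.1.** *With $k$ closed connections, the diagram has at most $m+12k$ edges.*

*Proof.* Suppose that it has $E$ edges. It has at most $2E/3$ nodes and at most $n+4k$ faces, and each face has Euler characteristic at most $1$. Thus $2-2g\le 2E/3-E+n+4k$, which gives $E\le3(n+2g-2)+12k$. ∎

## 5 Shortening a Triangulation

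This section reduces the lengths in the input from $\ell$ to $O(\Delta)$. We first outline the algorithm, then study a single connection, and finally analyze the total cost.

### 5.1 Construction Algorithm Outline

1. Let all $m$ edges be closed connections. Inside each triangle, the diagram consists of the three angle bisectors up to the incenter.
2. Cut every connection in half. This leaves $W$ unchanged, and it adds two perpendicular edges to the diagram at each new joint.
3. Open $m$ of the $2m$ connections, one at a time, always choosing one that is cheap to open.
4. Repeat stages 2 and 3 until $\lceil\log_2\ell\rceil$ rounds have been completed.

Whenever we open a connection, every connection is at most half of an edge. The lifts of one connection are therefore pairwise disjoint.

### 5.2 Properties of a Closed Connection

Fix a lifted connection $\sigma$.

#### 5.2.1 Influence Zone

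The *influence zone* $Z(\sigma)$ is the closure of the union of the faces of the sides and free ends of $\sigma$. The *size* of $\sigma$ is the sum of the numbers of edges of these faces. Two sites are *adjacent* if a face of one shares an edge with a face of the other.

**Definition 3 (Tame connection).** Let $\Sigma$ be the set of all $\gamma\ne1$ such that $\gamma\sigma$ is adjacent to $\sigma$. The connection is *tame* if $\Sigma$ is empty or has the form $\{\gamma,\gamma^{-1}\}$. Otherwise, it is *wild*.

**Lemma 5.1.** *Every element of $\Sigma$ is primitive, and at most $2g-2$ connections are wild.*

*Proof.* Let $\gamma\in\Sigma$. Choose a point $x$ inside an edge shared by $Z(\sigma)$ and $Z(\gamma\sigma)$, such that its nearest points $y\in\sigma$ and $y'\in\gamma\sigma$ are neither vertices nor joints. On $S$, the segments $xy$ and $xy'$ are shortest paths to $W$. They are simple, and they meet each other and $W$ only at their ends. Together with the part of the connection between $y$ and $y'$, they form a simple closed curve that represents $\gamma$. By (F1), $\gamma$ is primitive.

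A wild connection has two such curves, with primitive elements $\gamma$ and $\gamma'\ne\gamma^{\pm1}$. These elements do not commute. Join the curves along the connection and thicken the result. This gives a compact connected subsurface whose fundamental group has a non-abelian image in $\Gamma$. It lies in the interior of the projected influence zones of this connection, so the subsurfaces of different connections are disjoint.

Each contractible boundary circle bounds a disk that contains none of these subsurfaces. Add all such disks. Each subsurface then has Euler characteristic at most $-1$. No component of the complement is a disk, so each has Euler characteristic at most $0$. The total is $2-2g$, which proves the bound. ∎

#### 5.2.2 Neighbor Set

Assume that $\sigma$ is tame. Let $H$ be the group generated by $\Sigma$, which is trivial or cyclic. Let $U$ be the union of the zones $Z(h\sigma)$ over all $h\in H$.

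The *neighbor set* $N$ consists of the sites adjacent to $\sigma$ that are not lifts of the same connection, together with any endpoint of $\sigma$ that is a vertex. We write $HN$ for the set of all $H$-translates of these sites, and also for their union. Let $W'$ be the obstacle set after opening the connection.

**Lemma 5.2.** *Outside $\Gamma U$, opening the connection does not change the distance to the obstacles. For $x\in U$, we have $d(x,\tilde W')=d(x,HN)$.*

*Proof.* A point outside $\Gamma U$ has a nearest obstacle on a site that remains. This proves the first claim.

By continuity, we may prove the second claim for all $x$ outside a countable union of curves. Thus, assume that $x$ has a unique nearest point $y$ in $\tilde W'$. Also assume that the segment $xy$ does not run along an edge of the old diagram, and that it avoids all old nodes other than $y$. Let $z$ be the last point of $xy$ that lies in $U$.

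If $z=y$, then $y$ is an obstacle point in some zone $Z(h\sigma)$, so it is an endpoint of $h\sigma$. It is a vertex or a joint. In both cases, it lies on a site of $hN$.

Otherwise, $z$ lies inside an edge between some $Z(h\sigma)$ and a face of a site $\tau\notin H\sigma$. By the definition of $H$, the site $\tau$ is not a lift of the opened connection. Hence $\tau\in hN$. It contains a nearest point to $z$ in $\tilde W$, and therefore also in $\tilde W'$. The only such point is $y$, so $y\in\tau$. ∎

### 5.3 Opening a Connection

Let $\sigma$ be tame and of constant size, so $|N|=O(1)$. If $H$ is trivial, Lemma 5.2 reduces the update to a problem on $O(1)$ sites. If $H=\langle\gamma\rangle$, the set $HN$ is infinite, and its segments may span many periods of $\gamma$. The next lemma finds the translates that matter.

#### 5.3.1 Finding the Relevant Translates

**Lemma 5.3.** *Let $H=\langle\gamma\rangle$. In $O(1)$ steps, we can list $O(1)$ members of $HN$ for each $\tau\in N$, with the following property. If some point has nearest points of $HN$ on both $\tau$ and $\tau'$, then $\tau'$ is in the list of $\tau$.*

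*Proof.* Split each site of $N$ into at most two *pieces*. A piece is a point, a segment on which $r$ is strictly monotone, or a segment of the axis. A piece on the axis has length at most $\lambda$, because its translates do not overlap.

For a piece $\alpha$ and $\rho\in\mathbb R$, let $f_\alpha(\rho)$ be the $u$-coordinate of the point of $\alpha$ whose $r$-coordinate is closest to $\rho$. For a piece on the axis, use its midpoint. Define
$$\varphi_\alpha(x)=u(x)-f_\alpha(r(x)).$$
This function is continuous, and $|\varphi_\alpha-j\lambda|\le\lambda/2$ on $\gamma^j\alpha$. If $r$ is strictly monotone on $\alpha$, then inside the band $\{x:r(x)\in r(\alpha)\}$, the level set $\varphi_\alpha=j\lambda$ is exactly $\gamma^j\alpha$.

We claim that $\varphi_\alpha$ varies by at most $3\lambda$ along a shortest segment from any point to $HN$. Where $f_\alpha\circ r$ is constant, $\varphi_\alpha$ changes as $u$ does. By Lemma 3.1, this contributes at most $\lambda/2$ in total. The remainder consists of at most two subsegments inside the band. These cross no translate of $\alpha$, so each contributes at most $\lambda$. This proves the claim.

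Now consider two pieces $\alpha$ and $\beta$. Let $I=r(\alpha)\cap r(\beta)$ if this is non-empty. Otherwise, let $I$ be the closed gap between the two intervals. Then $f_\alpha-f_\beta$ varies by at most $\lambda$ on $I$. Indeed, it is constant if $I$ is a gap or a single value. In the remaining case, it equals $-\varphi_\alpha$ along $\beta$, and $\beta$ crosses no translate of $\alpha$.

Suppose that $x$ has nearest points $y\in\alpha$ and $z\in\gamma^j\beta$. The path from $y$ through $x$ to $z$ contains a point $w$ with $r(w)\in I$. By the claim,
$$|\varphi_\alpha(w)|\le6.5\lambda\qquad\text{and}\qquad|\varphi_\beta(w)-j\lambda|\le6.5\lambda.$$
Subtracting gives $|f_\alpha(r(w))-f_\beta(r(w))-j\lambda|\le13\lambda$. Hence, for any fixed $\rho\in I$,
$$|f_\alpha(\rho)-f_\beta(\rho)-j\lambda|\le14\lambda.$$
One rounding therefore determines $j$ up to an additive $15$. We do this for each of the $O(1)$ pairs of pieces.

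All sites of $N$ lie within distance $O(\ell)$ of each other, because every point of $S$ is within distance $\ell$ of $V$. The roundings thus satisfy the condition of Section 3.3. ∎

#### 5.3.2 Updating the Diagram

**Lemma 5.4.** *A tame connection of constant size can be opened in $O(1)$ steps. This changes $O(1)$ edges of the diagram.*

*Proof.* For $\tau\in N$, consider the region of points that are at least as close to $\tau$ as to any member of $HN$. If $H$ is trivial, we compute it directly.

Otherwise, the list from Lemma 5.3 determines this region. To see this, take a point $x$ outside the region and walk to its nearest point on $\tau$. Where the walk enters the region, some site $\tau'$ ties with $\tau$ after having been strictly closer. This site is listed. By the triangle inequality, it is also strictly closer to $x$.

Thus, the diagram of $HN$ has constant size modulo $H$, and we can compute it in $O(1)$ steps. By Lemma 5.2, it coincides with the new diagram inside $U$, and nothing changes outside $\Gamma U$.

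Every edge of $\partial U$ is an $H$-translate of an edge of $Z(\sigma)$, and it lies in the region of the site on its outer side. We can therefore overlay $\partial U$ with the diagram of $HN$, modulo $H$, in $O(1)$ steps. We keep the part inside $U$, glue it into the stored map in place of the faces of $\sigma$, and suppress nodes of degree two. ∎

### 5.4 Algorithm Correctness and Complexity

The next lemma is the averaging argument of [15], restricted to tame connections.

**Lemma 5.5.** *When $k\ge m$ connections are closed, some tame connection has size at most $39$.*

*Proof.* By Lemma 4.1, the sizes sum to at most $2(m+12k)\le26k$. By Lemma 5.1, at most $2g-2\le m/3$ connections are wild. Hence at least $2k/3$ are tame, and their average size is at most $39$. ∎

**Lemma 5.6.** *Each round takes $O(m)$ steps and maintains the correct diagram.*

*Proof.* To halve a connection, we walk along its faces and find where the two new perpendiculars end. By Lemma 4.1, this takes $O(m)$ steps for all connections together.

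We maintain the size of each connection and a list of the tame connections of size at most $39$. Tameness of such a connection can be tested in $O(1)$ steps. During stage 3, more than $m$ connections are closed before each opening, so the list is non-empty by Lemma 5.5. By Lemma 5.4, an opening takes $O(1)$ steps and affects $O(1)$ connections, whose entries we update. ∎

**Theorem 5.1.** *In $O(m\log\ell)$ steps, we can cut $S$ into $O(m)$ geodesic triangles with sides of length at most $3\Delta$, such that every point of $V$ is a corner. The triangles need not meet edge to edge.*

*Proof.* After the last round, we have the diagram of $m$ connections of length at most $1$. From every corner of every face, draw the shortest segment to the feature of that face. These $O(m)$ *spokes* have length at most $\Delta$, because $P\subseteq W$.

The spokes and the connections cut $S$ into one polygon for each arc of the medial axis. This polygon is swept by the shortest segments from the arc to its two features. It is bounded by at most four spokes and two parts of connections, so its diameter is at most $2\Delta+1\le3\Delta$. Every vertex is an endpoint of a spoke or a connection. Triangulating the polygons completes the proof. ∎

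## 6 The Voronoi Diagram of the Point Set

Once all sides are short, we can afford to work at the constant scale $\varepsilon$. In this section, we build a net at this scale and propagate the points of $P$ through it. Throughout, let $M=m\Delta$.

### 6.1 Computing a Net

Apply Lemma 3.2 to the triangles of Theorem 5.1, and sort the corners along each shared side. In $O(M\log M)$ steps, this yields a graph $G$ of size $O(M)$ embedded in $S$. Its faces are triangles of diameter at most $\varepsilon$, and its vertices include $V$.

**Lemma 6.1.** *Given a vertex $a$ of $\tilde G$, we can compute a trivial or cyclic group $H_a\le\Gamma$, and a nearest lift of every vertex of $G$ that has a lift within distance $5\varepsilon$ of $a$. All lifts of such a vertex within distance $5\varepsilon$ of $a$ lie in one $H_a$-orbit. The number of steps is linear in the total degree of the vertices of $G$ that have a lift within distance $6\varepsilon$ of $a$.*

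*Proof.* A vertex of $\tilde G$ within distance $5\varepsilon$ of $a$ is connected to $a$ through vertices within distance $6\varepsilon$. To find such a path, follow the boundaries of the faces that the straight segment meets.

Search $\tilde G$ from $a$, restricted to distance $6\varepsilon$. If the search never reaches two lifts of the same vertex, let $H_a$ be trivial, and we are done.

Otherwise, stop when this first happens, say at lifts $v$ and $\gamma v$. The search tree projects injectively to $G$, and the last edge closes a simple cycle that represents $\gamma$. By (F1), $\gamma$ is primitive. Let $H_a=\langle\gamma\rangle$.

If two lifts $w$ and $\eta w$ both lie within distance $6\varepsilon$ of $a$, then $d(a,\eta a)\le12\varepsilon<1$. This holds in particular for $\eta=\gamma$. By (F2), every such $\eta$ commutes with $\gamma$, so it lies in $H_a$.

Now restart the search. Round every lift that is reached to its $H_a$-translate nearest to $a$. Accept it if it lies within distance $6\varepsilon$, and accept each vertex of $G$ only once. By induction along the paths described above, this finds all required lifts. ∎

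We scan the vertices of $G$. If a vertex is unmarked, we add it to a set $Q$, apply Lemma 6.1 to it, and mark all vertices within distance $\varepsilon$ on $S$.

The points of $Q$ are more than $\varepsilon$ apart, and every point of $S$ is within distance $2\varepsilon$ of $Q$. A ball of radius $6\varepsilon$ on $S$ contains only $O(1)$ points of $Q$, as one sees by lifting them to a ball in $\mathbb H^2$. Hence all searches together take $O(M)$ steps.

For $a\in\tilde Q$, let $A(a)$ be the set of all $b\in\tilde Q$ such that

- $d(a,b)\le5\varepsilon$, and
- $|u(a)-u(b)|\le2\lambda$ if $H_a$ is non-trivial, where $u$ and $\lambda$ refer to its generator.

By Lemma 6.1, $A(a)$ contains at most five lifts of each of $O(1)$ net points, and it can be read from the search. We compute these sets for the reference lifts and extend them by translation.

The *net cell* $C(a)$ is the closed Voronoi cell of $a$ in $\tilde Q$. It lies within distance $2\varepsilon$ of $a$. By Lemma 3.1, every net point whose cell touches $C(a)$ belongs to $A(a)$. Thus, $C(a)$ is a convex polygon that we can compute in $O(1)$ steps.

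**Lemma 6.2.** *Let $p\in\tilde P$, let $x\in\mathrm{Vor}(p)\cap C(a)$, and let $y\in\mathrm{Vor}(p)\cap C(b)$. If $d(x,y)\le\varepsilon$, then $b\in A(a)$.*

*Proof.* We have $d(a,b)\le2\varepsilon+\varepsilon+2\varepsilon$. If $H_a$ is non-trivial, Lemma 3.1 shows that consecutive points of the sequence $a,x,p,y,b$ differ by at most $\lambda/2$ in $u$. ∎

### 6.2 Propagating the Points

For $a\in\tilde Q$ and an integer $t\ge0$, define
$$\mathcal L_t(a)=\{p\in\tilde P:\text{some }x\in\mathrm{Vor}(p)\cap C(a)\text{ has }d(x,p)\le t\varepsilon\}.$$
Let $\mathcal L(a)$ be the union of these increasing sets.

The set $\mathcal L_0(a)=\tilde P\cap C(a)$ can be read from the search. By Lemma 3.1, each of its members is a lift stored by the search or one of the two adjacent $H_a$-translates of that lift.

**Lemma 6.3.** *Let $K$ be the union of the sets $\mathcal L_t(b)$ over all $b\in A(a)$. Then $\mathcal L_{t+1}(a)$ can be computed from $K$ in $O((1+|K|)\log(2+|K|))$ steps.*

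*Proof.* Let $x\in C(a)$ with $d(x,\tilde P)\le(t+1)\varepsilon$, and let $p$ be any nearest point of $\tilde P$ to $x$. Move from $x$ towards $p$ by $\min(\varepsilon,d(x,p))$. We reach a point $y\in\mathrm{Vor}(p)$ with $d(y,p)\le t\varepsilon$. It lies in some net cell $C(b)$, and $b\in A(a)$ by Lemma 6.2. Hence $p\in K$.

All other points of $C(a)$ are farther than $(t+1)\varepsilon$ from $K$, since $K\subseteq\tilde P$. Therefore, $p\in\mathcal L_{t+1}(a)$ exactly when $p\in K$ and the cell of $p$ in the Voronoi diagram of $K$ contains a point of $C(a)$ within distance $(t+1)\varepsilon$ of $p$.

In the hyperboloid model, $\cosh d(x,p)$ is linear in $x$. The Voronoi diagram of $K$ is thus a lower envelope of planes in the Klein model, which a three-dimensional convex hull algorithm [14] computes within the stated bound. We clip each cell to $C(a)$ and test its distance to its point. ∎

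### 6.3 Algorithm Complexity

**Lemma 6.4.** *The sum of $|\mathcal L(a)|$ over one lift $a$ of each net point is $O(M)$.*

*Proof.* The sum counts the pairs of an intersecting Voronoi cell and net cell, modulo $\Gamma$. We count these pairs per Voronoi cell instead.

By Euler's formula, the $|P|$ Voronoi cells have at most $2m$ sides in total. Each cell is convex and has diameter at most $2\Delta$. Triangulating the cells and applying Lemma 3.2 covers them by $O(M)$ triangles of diameter at most $\varepsilon$. If such a triangle meets $C(a)$, then by Lemma 6.2 it meets only net cells $C(b)$ with $b\in A(a)$. There are $O(1)$ of these. ∎

**Lemma 6.5.** *All sets $\mathcal L(a)$ can be computed in $O(M\log M)$ steps.*

*Proof.* We process $t=0,1,2,\dots$ in order. For a net point $a$, let $t_0$ be the first value for which some $\mathcal L_{t_0}(b)$ with $b\in A(a)$ is non-empty. Before that value, there is nothing to compute for $a$.

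We have $d(a,\tilde P)\le(t_0+7)\varepsilon$. All of $C(a)$ is then within distance $(t_0+9)\varepsilon$ of $\tilde P$, so $\mathcal L_{t_0+9}(a)=\mathcal L(a)$. Thus, Lemma 6.3 is applied to $a$ only nine times.

Each net point occurs $O(1)$ times in the sets $A(a)$. When its list becomes non-empty, it can therefore notify the affected net points in $O(1)$ steps, and its list is read $O(1)$ times overall. The bound now follows from Lemma 6.4. ∎

We now combine these lemmas with Theorem 5.1.

**Theorem 6.1.** *The Voronoi diagram and a Delaunay triangulation of $P$ can be computed in $O(m\log\ell+m\Delta\log(m\Delta))$ steps. Of these steps, $O(m\log\ell+m\Delta)$ are roundings, each of which can be replaced by $O(\log(2+\ell/s))$ algebraic operations.*

*Proof.* For each net point $a$, compute the Voronoi diagram of $\mathcal L(a)$ and record all pairs of adjacent points. This gives $O(M)$ pairs.

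Suppose that $\mathrm{Vor}(p)$ and $\mathrm{Vor}(p')$ share a side. A part of this side of positive length lies in some net cell $C(a)$. Then $p$ and $p'$ both belong to $\mathcal L(a)$, and they are adjacent in its diagram. Hence a translate of the pair is recorded.

For each point of $P$, translate its recorded partners to the reference lift and intersect the corresponding half-planes. All necessary half-planes are present, and the others are valid, so the result is the Voronoi cell. The side labelled $\gamma p'$ in $\mathrm{Vor}(p)$ is paired with the side labelled $\gamma^{-1}p$ in $\mathrm{Vor}(p')$, and we match these by sorting. Finally, we dualize and triangulate.

This takes $O(M\log M)$ steps. Roundings occur only in Lemmas 5.3 and 6.1. ∎

By (F3), we have $\log(1/s)\le O(m\ell)$, and we can always take $\Delta\le m\ell$. The number of algebraic operations is therefore polynomial in $m$ and $\ell$ alone, with an exponent that does not depend on the genus.

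## 7 Application: Dirichlet Domains

In this section, we specialize Theorem 6.1 to a single point. Let $D$ be the diameter of $S$.

**Corollary 1.** *Suppose that $S$ is given by a fundamental polygon with $O(g)$ geodesic sides and perimeter $L$, together with its side pairings. For any given point $p$ of the polygon, the Dirichlet domain centered at $p$ can be computed in $O(g\log L+gD\log(gD))$ steps. With algebraic operations only, the time is $O(g(D+\log L)^2)$, which is $O(gL^2)$.*

*Proof.* Triangulate the polygon in the Klein model, and insert $p$ as a vertex. The polygon has diameter at most $L$, so $D\le L$. We can apply Theorem 6.1 with $P=\{p\}$, $m=O(g)$, $\ell=L$, and $\Delta=D$.

A ball of radius $D$ covers the area $4\pi(g-1)$ of $S$. Hence $D>1$ and $\log g=O(D)$. By (F3), a rounding takes $O(D+\log L)$ algebraic operations. Both bounds follow. ∎

This supplies the Dirichlet domain that the algorithms of [3, 4] require.

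It can also be used to move the center of a given Dirichlet domain, where $L=O(gD)$. A Weil–Petersson random surface has $D=O(\log g)$ with probability tending to one [12]. For such surfaces, we use $O(g\log^2g)$ algebraic operations, compared to $O(g^2\log g)$ in [4]. For surfaces of large diameter, the bound of [4] remains the better one for this particular task.

## 8 Conclusions and Future Work

We have shown that Delaunay triangulations and Dirichlet domains of closed hyperbolic surfaces can be computed from arbitrary descriptions in polynomial time, with an exponent independent of the genus. For a fixed surface and a fixed number of vertices, the number of steps is only logarithmic in the input length. The main tool is the opening of connections from [15], which applies because all but $2g-2$ connections are tame.

We do not claim that our bound is optimal. Its linear dependence on $\Delta$ comes from following every Voronoi edge through the net, and an implicit representation of nearly parallel edges might avoid this. Our analysis counts operations on real numbers. We have not analyzed the bit complexity or implemented the algorithm. Extending the method to surfaces with cusps and to orbifolds is another topic for future work.

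## References

[1] A. F. Beardon. *The Geometry of Discrete Groups.* Springer, 1983.

[2] P. Buser. *Geometry and Spectra of Compact Riemann Surfaces.* Birkhäuser, 1992.

[3] V. Delecroix, V. Despré, C. Lanuel, H. Parlier, and M. Teillaud. Computing an ε-net of a closed hyperbolic surface. arXiv:2608.24497, 2026.

[4] V. Despré, A. Gezalyan, and M. Pouget. The hyperbolic surface distance, diameter, and Dirichlet problems. arXiv:2609.09549, 2026.

[5] V. Despré, B. Kolbe, H. Parlier, and M. Teillaud. Computing a Dirichlet domain for a hyperbolic surface. In *Proc. SoCG*, 2023. arXiv:2212.01934.

[6] V. Despré, J.-M. Schlenker, and M. Teillaud. Flipping geometric triangulations on hyperbolic surfaces. In *Proc. SoCG*, 2020. arXiv:1912.04640.

[7] L. Dubois. Computing the intrinsic Delaunay triangulation of a closed polyhedral surface. arXiv:2601.03954, 2026.

[8] J. Erickson and A. Nayyeri. Tracing compressed curves in triangulated surfaces. *Discrete & Computational Geometry*, 49, 2013.

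[9] B. Farb and D. Margalit. *A Primer on Mapping Class Groups.* Princeton University Press, 2012.

[10] D. Kirkpatrick. Optimal search in planar subdivisions. *SIAM Journal on Computing*, 12(1):28–35, 1983.

[11] M. Löffler, T. Ophelders, R. I. Silveira, and F. Staals. Shortest paths in portalgons. In *Proc. SoCG*, 2023. arXiv:2303.08937.

[12] M. Mirzakhani. Growth of Weil–Petersson volumes and random hyperbolic surfaces of large genus. *Journal of Differential Geometry*, 94(2), 2013.

[13] J. S. B. Mitchell, D. M. Mount, and C. H. Papadimitriou. The discrete geodesic problem. *SIAM Journal on Computing*, 16(4):647–668, 1987.

[14] F. P. Preparata and S. J. Hong. Convex hulls of finite sets of points in two and three dimensions. *Communications of the ACM*, 20(2):87–93, 1977.

[15] W. van Toll, A. F. Cook IV, M. J. van Kreveld, and R. Geraerts. The medial axis of a multi-layered environment and its application as a navigation mesh. arXiv:1701.05141, 2017.

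[16] J. Voight. Computing fundamental domains for Fuchsian groups. *Journal de Théorie des Nombres de Bordeaux*, 21(2), 2009.
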